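# Differential equations for the classical matrix ensembles by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahman's thesis, following joint work with Forrester, gives linear differential equations for the eigenvalue density and resolvent of the Jacobi ensemble. They have order three for $\beta=2$ and order five for $\beta=1,4$. We give a short, self-contained proof. Integration by parts and a residue show that one explicit average satisfies a third order equation. Up to elementary terms, this average is the resolvent when $\beta=2$, and a second order operator applied to the resolvent when $\beta=1,4$. The fifth order operator therefore factorises. The proof uses no orthogonal or Jack polynomials, Selberg integrals, dualities or known moments. It treats all four classical weights at once, and it gives an equation of order $2k+1$ whenever $\beta=2k$ or $\beta=2/k$ for a positive integer $k$.

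## 1 Introduction

The subject of this paper is the pair of linear differential equations that govern the eigenvalue density and the resolvent of a classical matrix ensemble. For the Jacobi weight these are Theorems 2.1 and 2.2 of Rahman's thesis [19], obtained with Forrester in [20]. We take them as the main theorem of the thesis, since its Laguerre and Cauchy equations and the associated moment recurrences are deduced from them. (The thesis has an independent part on matrix products, which we do not consider.) We prove both theorems for all $N$ and all $a,b>-1$, including the explicit inhomogeneous terms.

### 1.1 Classical weights and one-point functions

**Definition 1.1.** Let $N\ge1$ and $\beta=2\kappa>0$. A *classical $\beta$ ensemble* is a probability density
$$
P(\lambda_1,\dots,\lambda_N)\propto\prod_{i=1}^Nw(\lambda_i)\prod_{i<j}|\lambda_i-\lambda_j|^\beta
$$
on $I^N$, with $w$ and $I$ as in the table. The polynomials $\sigma$ and $\tau$ satisfy $w'/w=\tau/\sigma$.

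| | $w$ | $I$ | $\sigma$ | $\tau$ |
|---|---|---|---|---|
| Jacobi | $x^a(1-x)^b$ | $(0,1)$ | $x(1-x)$ | $a(1-x)-bx$ |
| Laguerre | $x^ae^{-x}$ | $(0,\infty)$ | $x$ | $a-x$ |
| Gaussian | $e^{-x^2}$ | $\mathbb R$ | $1$ | $-2x$ |
| Cauchy | $(1-\mathrm ix)^\eta(1+\mathrm ix)^{\bar\eta}$ | $\mathbb R$ | $1+x^2$ | $2x\operatorname{Re}\eta+2\operatorname{Im}\eta$ |

Here $a,b>-1$, and $\eta=-\kappa(N-1)-1-\alpha$ with $\operatorname{Re}\alpha>-1/2$.

Write $\langle\,\cdot\,\rangle$ for the average against $P$. The *eigenvalue density* and the *resolvent* are
$$
\rho(x)=N\int_{I^{N-1}}P(x,\lambda_2,\dots,\lambda_N)\,\mathrm d\lambda_2\cdots\mathrm d\lambda_N,
\qquad
W(x)=\int_I\frac{\rho(\lambda)}{x-\lambda}\,\mathrm d\lambda .
$$
Thus $W=\langle S\rangle$, where $S(x)=\sum_i(x-\lambda_i)^{-1}$. Two constants occur throughout:
$$
s=\tfrac12\sigma'',\qquad K=-N\big(\tau'+s+\kappa(N-1)s\big).
$$
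We write $\partial=\mathrm d/\mathrm dx$, and $\phi[x,y]=(\phi(y)-\phi(x))/(y-x)$ with $\phi[y,y]=\phi'(y)$.

### 1.2 Established derivations and related ideas

The proof in [19, 20] has five steps:

1. A duality from the theory of Jack hypergeometric functions [13] rewrites $\rho$, for even $\beta$, as an analytically continued $\beta$-dimensional Selberg correlation integral.
2. A recurrence of Forrester [8] gives a first order system of size $\beta+1$ for that integral.
3. The system is reduced to a scalar equation.
4. That equation is Stieltjes transformed term by term, using known values of up to four spectral moments [18].
5. A second duality [7], relating $\beta$ to $4/\beta$, gives the case $\beta=1$.

Other proofs cover special cases. The GUE equation goes back to Lawes and March [15]; see also [12]. Gaberdiel, Klemm and Runkel [11] treated $\beta=2$, $a=b=0$ by conformal field theory. Forrester, Rahman and Shen [9, App. A] have recently treated all classical weights at $\beta=2$ by orthogonal polynomials. The Gaussian cases $\beta=1,4$ were obtained from explicit formulas for $\rho$ in Hermite polynomials [16, 21].

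The ingredients of our proof have precedents. Lemma 2.1 is the standard loop equation; compare [1, 10]. Second order equations for averaged products of characteristic polynomials are due to Kaneko [13]. Versions with the two exponents $1$ and $-\beta/2$ appear in Desrosiers and Liu [5], and Bourgade and Huang [4] derive such equations from the loop equations in the bulk and at the edge. Lemma 2.2 is of this type.

Our choice of average comes from conformal field theory. Lemma 2.2 is a Belavin–Polyakov–Zamolodchikov equation [3] with a Dotsenko–Fateev screening variable [6]. Restricting it to the diagonal is the fusion procedure of [2]; see [17] for related equations in $\beta$ ensembles. The quantity averaged in Proposition 2.1 is Kausch's field of weight $2k-1$ [14]. Our contribution is to use this quantity to close the loop equations on the resolvent. No result from the works just cited is assumed below.

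### 1.3 Outline of the paper

Section 2 derives a third order equation for an auxiliary average. In §3.1 and §3.2 we express that average through $W$, which proves the theorems for $\beta=2$ and $\beta=1,4$. Further values of $\beta$ are treated in §3.3. Appendix A multiplies out the Jacobi formulas to show that they are the ones printed in [19].

## 2 A Third Order Equation from the Loop Equation

From now on, either $\kappa$ or $1/\kappa$ is an integer. Set
$$
(k,m)=\begin{cases}(1/\kappa,\,1),&\kappa\le1,\\ (\kappa,\,-\kappa),&\kappa>1,\end{cases}
\qquad n=2k-1 .
$$
Thus $k=1$ for $\beta=2$, and $k=2$ for both $\beta=1$ and $\beta=4$. In every case,
$$
k\kappa=m^2,\qquad k(\kappa-1)=m(1-k). \tag{2.1}
$$
Define polynomials $\gamma,Q$ of degrees at most one and two, and a rational function $V$, by
$$
\gamma=\frac{m\tau}{\beta},\qquad
Q=4\big[\gamma^2+(1-k)(\sigma\gamma'-\sigma'\gamma)-kK\sigma\big],\qquad
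V=\frac{Q}{4\sigma^2}. \tag{2.2}
$$

The variables $x,y,t$ range over an open disc whose closure avoids $\mathbb R$ and the zeros of $\sigma$. Fix a branch of $w^{m/\beta}$ on this disc and put
$$
\psi(x)=w(x)^{m/\beta}\prod_{i=1}^N(x-\lambda_i)^m,\qquad J=\frac{\psi'}{\psi}=mS+\frac\gamma\sigma .
$$
The functions $J(x)$ and $\psi(x)/\psi(t)$ are holomorphic and bounded uniformly in the $\lambda_i$. We may therefore differentiate in $x,y,t$ under all the averages below. Note that
$$
\sigma\langle J\rangle=m\sigma W+\gamma. \tag{2.3}
$$

### 2.1 The loop equation

Let $\delta_y$ be the vector field $\sum_iv(\lambda_i)\,\partial/\partial\lambda_i$, where $v(\lambda)=\sigma(\lambda)/(y-\lambda)$. Partial fractions in each $\lambda_i$ give
$$
\delta_y\log\psi(x)=-m\sum_i\frac{\sigma(\lambda_i)}{(x-\lambda_i)(y-\lambda_i)}=(\sigma J)[x,y]-\gamma'-mNs. \tag{2.4}
$$
The last two terms are constants.

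**Lemma 2.1.** *Let $\Phi(\lambda_1,\dots,\lambda_N)$ be smooth, with $\Phi$ and each $\sigma(\lambda_i)\,\partial\Phi/\partial\lambda_i$ bounded. Then, with $\sigma,J,V$ evaluated at $y$,*
$$
\big\langle k\,\delta_y\Phi+\sigma\big(J^2+(1-k)J'-V\big)\Phi\big\rangle=0. \tag{2.5}
$$

*Proof.* The function $v(\lambda_i)\Phi P$ vanishes as $\lambda_i$ tends to either end of $I$, and its $\lambda_i$-derivative is integrable. Indeed, $\sigma w$ vanishes at finite ends, $(\sigma w)'=(\sigma'+\tau)w$, and $|\lambda_i-\lambda_j|^{\beta-1}$ is locally integrable. In the Cauchy case, $\lambda\mapsto1/\lambda$ turns infinity into a finite end with exponent $2\operatorname{Re}\alpha>-1$.

Integrating this derivative and summing over $i$ gives $\langle\delta_y\Phi+T\Phi\rangle=0$, where
$$
T=\sum_iv'(\lambda_i)+\sum_i\frac{\tau(\lambda_i)}{y-\lambda_i}+\kappa\sum_{i\ne j}v[\lambda_i,\lambda_j].
$$
Since $v[\lambda,\mu]=\sigma(y)/\big((y-\lambda)(y-\mu)\big)-s$, we have
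$$
T=\sigma\big(\kappa S^2+(\kappa-1)S'\big)+\tau S+K .
$$
By (2.1) and (2.2), completing the square gives $kT=\sigma\big(J^2+(1-k)J'-V\big)$. ∎

### 2.2 A ratio of characteristic polynomials

For $t\ne x,y$, define
$$
\Omega=\frac{\psi(x)\psi(y)}{\psi(t)^2\,(t-x)^k(t-y)^k},\qquad u(x,y,t)=\langle\Omega\rangle .
$$

**Lemma 2.2.** *Define an operator $U(y)$, acting on functions of $t$, by*
$$
U(y)\phi=\big(\sigma(y)V(y)-kns\big)\phi-k\,\partial_t\Big(\frac{\sigma(t)}{t-y}\,\phi\Big). \tag{2.6}
$$
*Then*
$$
\sigma(y)u_{yy}+k\sigma'(y)u_y+k\,\frac{\sigma(y)u_y-\sigma(x)u_x}{y-x}=U(y)u. \tag{2.7}
$$

*Proof.* Put $\xi=1/(t-x)$ and $\zeta=1/(t-y)$. Functions without an argument are evaluated at $y$. The logarithmic derivatives of $\Omega$ in $x$, $y$ and $t$ are
$$
J(x)+k\xi,\qquad J+k\zeta,\qquad -2J(t)-k\xi-k\zeta .
$$
Hence
$$
\begin{aligned}
&\frac1\Omega\Big[\sigma\Omega_{yy}+k\sigma'\Omega_y+k\,\frac{\sigma\Omega_y-\sigma(x)\Omega_x}{y-x}+k\,\partial_t\big(\sigma(t)\zeta\,\Omega\big)\Big]\\
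&\quad=\sigma(J^2+J')+k\sigma'J+k(\sigma J)[x,y]-2k(\sigma J)[t,y]\\
&\qquad+k^2\big\{(\sigma-\sigma(t))\zeta^2+\sigma'\zeta\big\}
+k^2\Big\{\frac{\sigma\zeta-\sigma(x)\xi}{y-x}-\sigma(t)\xi\zeta\Big\}
+k\big\{\sigma\zeta^2+\partial_t(\sigma(t)\zeta)\big\}.
\end{aligned}
$$
Since $\sigma$ has degree at most two, the three braces equal $-s$, $-s$ and $s$. The last line is therefore $-kns$.

By (2.4), the middle line equals $k\,\delta_y\log\Omega+\sigma\big(J^2+(1-k)J'\big)$. The constants in (2.4) cancel here because the exponents of $\psi$ in $\Omega$ sum to zero. Now multiply by $\Omega$, average, and apply Lemma 2.1 with $\Phi=\Omega$. ∎

The function $u$ is symmetric in $x$ and $y$, while (2.7) is not. This forces an equation on the diagonal.

**Proposition 2.1.** *Define*
$$
\mathcal L_k=\sigma^2\partial^3-(n-2)\sigma\sigma'\partial^2+\big[(n-1)(n-2)s\sigma-Q\big]\partial+\tfrac n2Q',
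\qquad
h=\sigma^n\big\langle\psi^2\,\partial^n(\psi^{-2})\big\rangle .
$$
*Then $\mathcal L_kh=0$.*

*Proof.* By symmetry,
$$
u(x-z,x+z,t)=F(x,t)+G(x,t)z^2+O(z^4).
$$
Let primes denote $x$-derivatives. At the point $(x-z,x+z,t)$ we have
$$
u_y=\tfrac12F'+Gz+O(z^2),\qquad u_{yy}=\tfrac14F''+\tfrac12G+G'z+O(z^2).
$$
The difference quotient in (2.7) is even in $z$, and equals $\tfrac12\sigma'F'+\sigma G+O(z^2)$. The coefficients of $z^0$ and $z^1$ in (2.7) are thus
$$
\begin{aligned}
\tfrac14\sigma F''+k\sigma'F'+(k+\tfrac12)\sigma G&=UF,\\
\tfrac14\sigma'F''+ksF'+\sigma G'+(k+\tfrac12)\sigma'G&=U'F,
\end{aligned}
$$
where $\sigma$ and $U$ are now evaluated at $x$. Solve the first equation for $G$ and substitute into the second:
$$
\sigma^2F'''+4k\sigma\sigma'F''+\big[2kn\sigma'^2+2k(3-2k)s\sigma-4\sigma U\big]F'+2n(\sigma U'-\sigma'U)F=0. \tag{2.8}
$$

Integrate (2.8) in $t$ around a fixed circle enclosing $x$. The total $t$-derivatives vanish, so $U$ becomes multiplication by $Q/(4\sigma)-kns$. Since $F=(t-x)^{-n-1}\langle\psi(x)^2\psi(t)^{-2}\rangle$, Cauchy's formula gives
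$$
\frac{n!}{2\pi\mathrm i}\oint F\,\mathrm dt=\big\langle\psi^2\,\partial^n(\psi^{-2})\big\rangle=:f .
$$
We obtain
$$
\sigma^2f'''+4k\sigma\sigma'f''+\big[2kn\sigma'^2+2k(2k+1)s\sigma-Q\big]f'
+n\Big[\tfrac12Q'-\frac{\sigma'Q}{\sigma}+2kns\sigma'\Big]f=0 .
$$
By the product rule, the left-hand side is $\sigma^{-n}\mathcal L_k(\sigma^nf)$. ∎

## 3 The Equations for the Resolvent and the Density

It remains to write $h$ in terms of $W$. The resulting identities do not depend on the disc chosen in Section 2, so they hold on all of $\mathbb C\setminus\bar I$. The equation for the density then follows by taking the jump across $I$.

**Lemma 3.1.** *Let $\mathcal D$ be a linear differential operator with polynomial coefficients whose leading coefficient has no zero in $I$. If $\mathcal DW$ is a polynomial, then $\mathcal D\rho=0$ on $I$.*

*Proof.* As $\varepsilon\downarrow0$, the functions $W(x-\mathrm i\varepsilon)$ and $W(x+\mathrm i\varepsilon)$ converge as distributions. By the Sokhotski–Plemelj formula, the limits differ by $2\pi\mathrm i\rho$. A polynomial has no jump, so $\mathcal D\rho=0$ as a distribution. Since $\rho$ is continuous and $\mathcal D$ has no singular point in $I$, it is a classical solution. ∎

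### 3.1 The unitary ensembles

**Theorem 3.1.** *Let $\beta=2$, so that $Q=\tau^2-4K\sigma$. Define*
$$
\mathcal D=\big(\sigma^2\partial^3+\sigma\sigma'\partial^2-Q\partial+\tfrac12Q'\big)\circ\sigma .
$$
*Then*
$$
\mathcal D\rho=0\qquad\text{and}\qquad\mathcal DW=K(\sigma'\tau-2\sigma\tau').
$$

*Proof.* Here $k=m=n=1$, so $h=-2\sigma\langle J\rangle=-2\sigma W-\tau$ by (2.3). Proposition 2.1 gives
$$
\mathcal DW=-\tfrac12\mathcal L_1\tau=\tfrac12Q\tau'-\tfrac14Q'\tau=K(\sigma'\tau-2\sigma\tau').
$$
Lemma 3.1 gives $\mathcal D\rho=0$. ∎

For the Jacobi weight this is [19, Thm. 2.1], with right-hand side $N(a+b+N)\big(a(1-x)+bx\big)$; see §A.1.

### 3.2 The orthogonal and symplectic ensembles

**Theorem 3.2.** *Let $\beta=1$ or $4$, and put $\tau_\beta=\tau/(\kappa-1)$, so that*
$$
Q=\tau_\beta^2+2(\sigma\tau_\beta'-\sigma'\tau_\beta)-8K\sigma,\qquad
\mathcal L_2=\sigma^2\partial^3-\sigma\sigma'\partial^2+(\sigma\sigma''-Q)\partial+\tfrac32Q' .
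$$
*Define*
$$
\mathcal D=\mathcal L_2\circ(4\sigma^2\partial^2-Q)\circ\sigma,\qquad C=\sigma Q'+2(\tau_\beta-\sigma')Q .
$$
*Then*
$$
\mathcal D\rho=0\qquad\text{and}\qquad\mathcal DW=\frac{\mathcal L_2C}{8(\kappa-1)} .
$$

*Proof.* For both values of $\beta$ we have $k=2$, $n=3$, $m=-2(\kappa-1)$ and $\gamma=-\tau_\beta/2$. Since $\psi'=J\psi$,
$$
\psi^2\,\partial^3(\psi^{-2})=-8J^3+12JJ'-2J''=-8J(J^2-J')+2(J^2-J')' .
$$
Apply Lemma 2.1 with $\Phi=1$ and with $\Phi=J(y)$. Differentiating (2.4) in $x$ at $x=y$ shows that $\delta_yJ(y)=\tfrac12(\sigma J)''(y)$. The two equations are therefore
$$
\langle J^2-J'\rangle=V,\qquad
\big\langle J(J^2-J')\big\rangle=V\langle J\rangle-\frac{(\sigma\langle J\rangle)''}{\sigma}.
$$
Together with (2.3), they give
$$
h=2(4\sigma^2\partial^2-Q)\big(\sigma\langle J\rangle\big)+2\sigma^3V'
=2m\,(4\sigma^2\partial^2-Q)(\sigma W)+\tfrac12C .
$$
Thus $\mathcal L_2h=0$ is the stated equation for $W$. Lemma 3.1 gives $\mathcal D\rho=0$. ∎

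For the Jacobi weight this is [19, Thm. 2.2]; see §A.2.

### 3.3 Further values of $\beta$

The method of [19, 20] applies in principle whenever $\beta$ or $4/\beta$ is an even integer. Ours has the same range. This subsection is not needed for the two theorems above.

**Proposition 3.1.** *Let $\beta=2k$ or $2/k$, with $k$ a positive integer. There is an operator $\mathcal D$ of order $2k+1$, with polynomial coefficients and leading coefficient a power of $\sigma$, such that $\mathcal DW$ is a polynomial and $\mathcal D\rho=0$.*

*Proof.* We expand (2.8) about $x=t$ instead of integrating it. With $z=x-t$, write
$$
F=\sum_{r\ge0}X_r(t)z^{r-2k},\qquad X_0=1,\quad X_1=2\langle J(t)\rangle .
$$
The $t$-derivative in (2.6) contributes to (2.8) the term
$$
-2k\,\partial_t\Big[\sigma(t)\Big(\frac{2\sigma(x)F'+n\sigma'(x)F}{z}+\frac{n\sigma(x)F}{z^2}\Big)\Big].
$$
Only this term and $\sigma^2F'''$ can lower the power of $z$ by three. The coefficient of $z^{r-2k-3}$ in (2.8), divided by $\sigma(t)^2$, therefore reads
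$$
r(r-1)(r-2k-2)\,X_r=2k(2r-2k-3)\,\frac{\mathrm dX_{r-1}}{\mathrm dt}+\cdots .
$$
The omitted terms are linear in $X_0,\dots,X_{r-1}$ and the first derivatives of $X_0,\dots,X_{r-2}$. Their coefficients lie in $\mathbb C[t,1/\sigma(t)]$.

The factor $2r-2k-3$ is odd, hence non-zero. By induction, for $2\le r\le2k+1$, the function $X_r$ is an element of this ring plus an operator of order $r-1$ applied to $X_1$. That operator has a non-zero constant leading coefficient. At $r=2k+2$ the left-hand side vanishes, which leaves an equation of order $2k+1$ for $X_1$. Now use (2.3), clear denominators, and apply Lemma 3.1. ∎

**Example 3.1.** Take the Gaussian weight with $\beta=6$ or $2/3$, so that $k=3$ and
$$
V=\frac{4x^2}{(\kappa-1)^2}-\frac4{\kappa-1}-6N .
$$
Let $\delta$ be the derivation on polynomials in $J,J',\dots$ with $\delta J^{(r)}=J^{(r+2)}/(r+2)$, and put $A\Phi=3\delta\Phi+(J^2-2J')\Phi$. Equations (2.4) and (2.5) say that $\langle A\Phi\rangle=V\langle\Phi\rangle$. Expanding both sides verifies
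$$
\psi^2\partial^5(\psi^{-2})=-32A^2J+8(A^21)'+27(AJ)''-45(AJ')'+108AJ''-7(A1)'''-\tfrac{81}2J^{(4)} .
$$
Averaging and applying Proposition 2.1 gives
$$
(\partial^3-4V\partial+10V')\Big[\big(81\partial^4-180V\partial^2-18V'\partial+64V^2-54V''\big)\langle J\rangle-32VV'\Big]=0 .
$$
With (2.3), this is the seventh order equation of [19, Prop. 2.10] in factorised form.

## 4 Concluding Remarks

The proof uses two properties of the ensemble. The degree bounds on $\sigma$ and $\tau$ make the remainder $K$ in Lemma 2.1 a constant, and they make the braces in Lemma 2.2 constants. The integrality of $k$ makes $\Omega$ single-valued in $t$, so that a residue can be taken.

The cases $\beta=1$ and $\beta=4$ share one operator because both lead to (2.5) with $k=2$. We have not seen the factorisation of that operator in Theorem 3.2 recorded elsewhere. The Laguerre, Gaussian and Cauchy equations need no limiting argument or analytic continuation. This includes the non-symmetric Cauchy weight at $\beta=1,4$, whose equations are not displayed in [19].

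## Bibliography

1. M. Adler and P. van Moerbeke. Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum. *Ann. Math.*, 153:149–189, 2001.
2. M. Bauer, P. Di Francesco, C. Itzykson, and J.-B. Zuber. Covariant differential equations and singular vectors in Virasoro representations. *Nucl. Phys. B*, 362:515–562, 1991.
3. A. A. Belavin, A. M. Polyakov, and A. B. Zamolodchikov. Infinite conformal symmetry in two-dimensional quantum field theory. *Nucl. Phys. B*, 241:333–380, 1984.
4. P. Bourgade and J. Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617, 2026.
5. P. Desrosiers and D.-Z. Liu. Selberg integrals, super hypergeometric functions and applications to $\beta$-ensembles of random matrices. *Random Matrices: Theory Appl.*, 4:1550007, 2015.
6. V. S. Dotsenko and V. A. Fateev. Conformal algebra and multipoint correlation functions in 2D statistical models. *Nucl. Phys. B*, 240:312–348, 1984.
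7. I. Dumitriu and E. Paquette. Global fluctuations for linear statistics of $\beta$-Jacobi ensembles. *Random Matrices: Theory Appl.*, 1:1250013, 2012.
8. P. J. Forrester. Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system. *J. Stat. Phys.*, 72:39–50, 1993.
9. P. J. Forrester, A. A. Rahman, and B.-J. Shen. Edge density expansions for the classical Gaussian and Laguerre ensembles. arXiv:2603.22974, 2026.
10. P. J. Forrester, A. A. Rahman, and N. S. Witte. Large $N$ expansions for the Laguerre and Jacobi $\beta$-ensembles from the loop equations. *J. Math. Phys.*, 58:113303, 2017.
11. M. R. Gaberdiel, A. Klemm, and I. Runkel. Matrix model eigenvalue integrals and twist fields in the $su(2)$-WZW model. *J. High Energ. Phys.*, 2005(10):107, 2005.
12. F. Götze and A. Tikhomirov. The rate of convergence for spectra of GUE and LUE matrix ensembles. *Centr. Eur. J. Math.*, 3:666–704, 2005.
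13. J. Kaneko. Selberg integrals and hypergeometric functions associated with Jack polynomials. *SIAM J. Math. Anal.*, 24:1086–1110, 1993.
14. H. G. Kausch. Extended conformal algebras generated by a multiplet of primary fields. *Phys. Lett. B*, 259:448–455, 1991.
15. G. P. Lawes and N. H. March. Exact local density method for linear harmonic oscillator. *J. Chem. Phys.*, 71:1007–1009, 1979.
16. M. Ledoux. A recursion formula for the moments of the Gaussian orthogonal ensemble. *Ann. Inst. H. Poincaré Probab. Statist.*, 45:754–769, 2009.
17. M. Manabe and P. Sułkowski. Quantum curves and conformal field theory. arXiv:1512.05785, 2015.
18. F. Mezzadri, A. K. Reynolds, and B. Winn. Moments of the eigenvalue densities and of the secular coefficients of $\beta$-ensembles. *Nonlinearity*, 30:1034–1057, 2017.
19. A. A. Rahman. *Recursive characterisations of random matrix ensembles and associated combinatorial objects*. PhD thesis, University of Melbourne, 2022. arXiv:2301.11428.
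20. A. A. Rahman and P. J. Forrester. Linear differential equations for the resolvents of the classical matrix ensembles. *Random Matrices: Theory Appl.*, 10:2250003, 2021.
21. N. S. Witte and P. J. Forrester. Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities. *J. Math. Phys.*, 55:083302, 2014.

## Appendix A: Expanded Forms in the Jacobi Case

Here $\sigma=x(1-x)$, so $\sigma''=-2$ and $\sigma'^2=1-4\sigma$. The linear functions $f_\pm(p,q)=p(1-x)\pm qx$ satisfy
$$
\sigma'f_\pm=f_\mp-2(p\mp q)\sigma,\qquad
f_\pm^2=f_+(p^2,q^2)-(p\mp q)^2\sigma,\qquad
2f_+=p+q+(p-q)\sigma'. \tag{A.1}
$$

### A.1 The case $\beta=2$

We have $\tau=f_-(a,b)$ and $K=N(a+b+N)$. With $c=a+b+2N$, the identities (A.1) give
$$
Q=f_+(a^2,b^2)-c^2\sigma,\qquad\sigma'\tau-2\sigma\tau'=f_+(a,b).
$$
The operator of Theorem 3.1 is
$$
\begin{aligned}
\mathcal D&=\sigma^3\partial^3+4\sigma^2\sigma'\partial^2+(2-14\sigma-Q)\sigma\partial+\tfrac12\sigma Q'-\sigma'Q-2\sigma\sigma'\\
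&=\sigma^3\partial^3+4\sigma^2\sigma'\partial^2+\big[(c^2-14)\sigma-f_+(a^2,b^2)+2\big]\sigma\partial\\
&\qquad+\tfrac12(c^2-4)\sigma\sigma'+\tfrac32(a^2-b^2)\sigma-f_-(a^2,b^2),
\end{aligned}
$$
and $\mathcal DW/N=(a+b+N)f_+(a,b)$. These are the formulas of [19, Thm. 2.1].

### A.2 The cases $\beta=1,4$

Put $a_\beta=a/(\kappa-1)$, $b_\beta=b/(\kappa-1)$ and $N_\beta=(\kappa-1)N$. For the rest of this appendix, we abbreviate $a_\beta,b_\beta$ to $a,b$. In the notation of [19], set
$$
\tilde a=a(a-2),\qquad\tilde b=b(b-2),\qquad\tilde c=a+b+4N_\beta-1 .
$$
Also write $d=\tilde a-\tilde b$ and $f_\pm=f_\pm(\tilde a,\tilde b)$. For both values of $\beta$,
$$
K=N_\beta(\tilde c-2N_\beta),\qquad Q=f_+-(\tilde c^2-1)\sigma .
$$

**The operator.** Moving one factor of $\sigma$ to the left in Theorem 3.2 gives
$$
\mathcal D=\big(\sigma^3\partial^3+2\sigma^2\sigma'\partial^2-(Q+2)\sigma\partial+\tfrac32\sigma Q'-\sigma'Q\big)\circ(\mathcal M-Q),
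$$
where
$$
\begin{aligned}
\mathcal M&=4\sigma^2\partial^2+8\sigma\sigma'\partial-8\sigma,\\
\partial\circ\mathcal M&=4\sigma^2\partial^3+16\sigma\sigma'\partial^2+(8-56\sigma)\partial-8\sigma',\\
\partial^2\circ\mathcal M&=4\sigma^2\partial^4+24\sigma\sigma'\partial^3+(24-152\sigma)\partial^2-64\sigma'\partial+16,\\
\partial^3\circ\mathcal M&=4\sigma^2\partial^5+32\sigma\sigma'\partial^4+(48-296\sigma)\partial^3-216\sigma'\partial^2+144\partial .
\end{aligned}
$$
Hence $\mathcal D=4\sigma^5\partial^5+40\sigma^4\sigma'\partial^4+\sum_{r=0}^3c_r\sigma^r\partial^r$. We give each $c_r$ first in terms of $Q$, and then after applying (A.1):
$$
\begin{aligned}
c_3&=88-488\sigma-5Q\\
&=(5\tilde c^2-493)\sigma-5f_++88,\\[4pt]
c_2&=(16-520\sigma-22Q)\sigma'+3\sigma Q'\\
&=41d\sigma+(19\tilde c^2-539)\sigma\sigma'-22f_-+16\sigma',\\[4pt]
c_1&=Q^2-(14-88\sigma)Q+8\sigma\sigma'Q'-3\sigma^2Q''+656\sigma^2-16\sigma-16\\
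&=(\tilde c^4-64\tilde c^2+719)\sigma^2+f_+(\tilde a^2,\tilde b^2)-14f_+-16\\
&\qquad-\big[(\tilde c^2-45)(\tilde a+\tilde b-6)+d^2-248+(\tilde c^2-37)d\sigma'\big]\sigma,\\[4pt]
c_0&=\sigma'Q^2-\tfrac12\sigma QQ'+16\sigma\sigma'(Q+1+2\sigma)+2\sigma(1-6\sigma)Q'-2\sigma^2\sigma'Q''\\
&=\tfrac12(\tilde c^2-9)\big[5d+(\tilde c^2-9)\sigma'\big]\sigma^2+f_-(\tilde a^2,\tilde b^2)\\
&\qquad-\tfrac12\big[(3\tilde c^2-35)f_-+\tfrac72(\tilde a^2-\tilde b^2)+4d+(4\tilde c^2-36+\tfrac32d^2)\sigma'\big]\sigma .
\end{aligned}
$$
This is the operator of [19, Thm. 2.2].

**The right-hand side.** Put $e=a+b-2$ and $g=a(1-x)+bx$. The resolvent equation in [19, Thm. 2.2] is $\mathcal DW/N=(\tilde c-2N_\beta)\Pi$, where
$$
\Pi=\sigma\big[e(e+2)g+4K(2g-1)-ab(e-4)-4(e+1)\big]-a(a-2)^2(1-x)^2-b(b-2)^2x^2 .
$$
We must therefore show that $R:=\mathcal L_2C$ equals $8K\Pi$.

The polynomial $C$ has degree at most three. The operator $\mathcal L_2$ raises degrees by at most one, and the coefficient of $x^4$ in $\mathcal L_2x^3$ is zero. So $R$ and $\Pi$ both have degree at most three. Both are invariant under $(x,a,b)\mapsto(1-x,b,a)$, so it suffices to compare their values and first derivatives at $x=0$.

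At $x=0$ we have
$$
Q=a(a-2),\qquad Q'=-2ae-8K,\qquad Q''=2e(e+2)+16K,
$$
$$
C=2(a-1)Q,\qquad C'=(2a-1)Q'-2eQ,\qquad C''=2aQ''-(4e+2)Q' .
$$
Consequently,
$$
\begin{aligned}
R(0)&=\tfrac32Q'C-QC'=-8Ka(a-2)^2=8K\,\Pi(0),\\
R'(0)&=\tfrac32Q''C+(\tfrac12Q'-2)C'-(1+Q)C''\\
&=8K\big[4K(2a-1)+(a^2+4a-4)e+2a(a-2)(a-4)-4\big]=8K\,\Pi'(0).
\end{aligned}
$$
Thus $R=8K\Pi$, and the Jacobi case of Theorem 3.2 is exactly [19, Thm. 2.2].
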